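\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\proof}{\noindent\textbf{Proof:} }
\def\qed{\hfill$\square$\medskip}

\title{Central configurations of small Morse index\\ in the spatial $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the shape of all locally minimal central configurations in the spatial $n$-body problem, for any $n$ and any positive masses. The bodies keep a distance proportional to the cube root of their masses, and they fill a ball with constant density, down to the length scale set by the largest mass. The energy agrees with the absolute minimum up to the order of the first correction term. All constants are absolute. For equal or comparable masses we bound the deviation of an arbitrary central configuration from the ball in terms of its Morse index. In particular, central configurations of index $o(n/\log n)$ are asymptotically uniform balls.
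\end{abstract}

\tableofcontents

%===================================
\section{Introduction}

A configuration of $n$ point masses is \emph{central} (a CC) if the gravitational acceleration of every body is one and the same multiple of its position relative to the center of mass. Equivalently, it is a critical point of the potential $U$ at fixed moment of inertia $I$. Each CC therefore has a Morse index, and the local minima of $U$ have index zero.

\subsection{State of the art}

In space, the set of CCs is understood only for few bodies. For five bodies, finiteness of the non-planar CCs was proved by Hampton and Jensen \cite{HJ} outside explicit exceptional masses, and by Liu and Liu \cite{LL} for all positive masses. Moczurad and Zgliczy\'nski \cite{MZ} listed all spatial CCs of five and six equal masses. Their computation for six bodies took about $10^8$ seconds of processor time, so for large $n$ one has to ask for a description instead of a list.

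Such a description is known for \emph{absolute} minima with equal masses. These are the ground states of a Coulomb gas in a harmonic trap, and they approximate a uniform ball; see \cite{Li} and the numerical study \cite{BGS}. The next term of the energy, the separation of the bodies and their equidistribution at small scales were established in \cite{RS,PS,PR,AS}. The proofs compare the minimizer with competitors, in which a body is moved far away or a whole region is rebuilt. They do not apply to local minima, which are what a descent method finds.

General CCs need not resemble a ball. They can be collinear or planar, and numerically they display filaments and voids \cite{Iz}. Shub \cite{Sh} proved that they stay away from collisions, with a bound depending on $n$ and on the masses; see also \cite{Bu}. Pacella \cite{Pa} and Moeckel \cite{Mo} used trace arguments to study the index of collinear and planar CCs in space. Local minimizers of the continuum energy are treated in \cite{BCLR,CDM}. We know of no earlier result which shows that the local minima of the discrete problem are uniformly distributed, even for equal masses.

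\subsection{Main result}

We normalize a CC $q=(q_1,\dots,q_n)\in(\R^3)^n$ by
\begin{equation}\label{eq:cc}
 q_i=\sum_{j\ne i}m_j\frac{q_i-q_j}{r_{ij}^3},\qquad r_{ij}=|q_i-q_j| .
\end{equation}
Then $q$ is a critical point of
\[
 H=U+\tfrac12I,\qquad U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad I=\sum_im_i|q_i|^2 .
\]
The \emph{index} of $q$ is the number of negative eigenvalues of the Hessian of $H$. Degenerate CCs are allowed throughout.

Put $M=\sum m_i$ and $R=M^{1/3}$, and let $B_r$ be the ball of radius $r$ about the origin. We compare the mass distribution $\mu=\sum m_i\delta_{q_i}$ with the measure $\nu_0$ of constant density $3/(4\pi)$ on $B_R$. Both have total mass $M$. We choose the unit of mass so that $\max m_i=1$.

\begin{theorem}\label{thm:min}
There are absolute constants $c,C>0$ with the following property. Let $n\ge2$, let the masses be positive with $\max m_i=1$, and put $\ell=\log(3R)$. Then every normalized CC of index zero satisfies:
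\begin{enumerate}
\item $r_{ij}^3\ge c\,(m_i+m_j)$ for all $i\ne j$.
\item $|q_i|\le R+C\ell$ for all $i$.
\item For every ball $B$ of radius $L\ge1$,
\[
 |\mu(B)-\nu_0(B)|\le CL^2\ell .
\]
If $B$ lies in the region $|x|\le R-C\ell^2$, then $|\mu(B)-L^3|\le CL^2$. In particular this region contains no empty ball of radius larger than $C$.
\item $\bigl|H(q)-\frac9{10}M^{5/3}\bigr|\le CM$ and $H(q)-\min H\le CM$.
\end{enumerate}
\end{theorem}

Consider equal masses in the normalization $M=1$ of \cite{MZ}. The theorem says that in any local minimum the outermost body is at distance $1+O(n^{-1/3}\log n)$ from the center of mass. The a priori interval used there for all CCs is $[0.5,n-1]$. It also gives $U\sqrt I=(3/5)^{3/2}+O(n^{-2/3})$.

The second theorem applies to every CC.

\begin{theorem}\label{thm:index}
Let $\Lambda^{-1}\le m_i\le1$, and let $q$ be a normalized CC of index $k$. Put
\[
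 N=k\log n,\qquad \delta=N^{1/3}+\log n,\qquad \omega=\delta\log(3+R/\delta).
\]
There is $C=C(\Lambda)$ such that all but $CN$ bodies lie in $B_{R+C\omega}$, and
\[
 |\mu(B)-\nu_0(B)|\le C\,(N+L^2\omega)
\]
for every ball $B$ of radius $L\ge1$.
\end{theorem}

\begin{corollary}\label{cor:limit}
Consider a sequence of CCs with $n\to\infty$, bounded mass ratios and index $o(n/\log n)$. Then $M^{-1}\sum m_i\delta_{q_i/R}$ converges weakly to the uniform probability measure on the unit ball.
\end{corollary}

Thus macroscopic filaments, sheets and voids occur only at saddle points of index at least a constant times $n/\log n$.

\begin{corollary}\label{cor:sym}
For equal masses, the symmetry group of a non-collinear CC of index zero has order bounded by an absolute constant.
\end{corollary}

These results do not settle the finiteness problem for CCs; see Section~\ref{sec:open}.

\subsection{Structure of the paper}

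Section~\ref{sec:eq} fixes the notation. In Section~\ref{sec:hess} we use the harmonicity of $1/|x|$ to turn a lower bound for the Hessian into an upper bound, and we deduce that the bodies are separated. Section~\ref{sec:ball} shows that a measure of bounded density which almost solves the CC equation is almost a uniform ball. The main results are proved in Section~\ref{sec:proofs}.

%===================================
\section{Equations for central configurations}\label{sec:eq}

Equation \eqref{eq:cc} implies $\sum m_iq_i=0$ and $U=I$. Let
\[
 T(x)=D^2\frac1{|x|}=\frac{3xx^T-|x|^2\Id}{|x|^5},\qquad T_{ij}=T(q_i-q_j).
\]
For $3\times3$ matrices $|\cdot|$ denotes the Frobenius norm. Thus $T(x)$ has trace zero and $|T(x)|=\sqrt6\,|x|^{-3}$.

In the variables $\sqrt{m_i}\,q_i$ the Hessian of $H$ is the symmetric matrix $\A$ with blocks
\begin{equation}\label{eq:blocks}
 \A_{ii}=\Id+\sum_{j\ne i}m_jT_{ij},\qquad \A_{ij}=-\sqrt{m_im_j}\;T_{ij}\quad(i\ne j).
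\end{equation}
Translations are eigenvectors of $\A$ with eigenvalue $1$, and the dilation is an eigenvector with eigenvalue $3$. Hence our index is the usual Morse index of $U$ at fixed $I$. The rescaling $(q,m)\mapsto(sq,s^3m)$ preserves \eqref{eq:cc} and does not change $\A$.

For a set $A$ of bodies, $\mu(A)$ denotes its total mass. The letters $c,C$ denote positive constants which may change from line to line.

We need one crude bound that holds for every CC.

\begin{lemma}\label{lem:crude}
If $\Lambda^{-1}\le m_i\le1$, then $r_{ij}\ge\Lambda^{-2}n^{-4}$.
\end{lemma}

\proof
Project the bodies onto a line through the origin, with coordinates $x_i$. Suppose that a gap of length $g$ separates a set $A$ on the right from its complement $A'$ on the left. Summing \eqref{eq:cc} over $A$ gives
\[
 \frac{\mu(A)\mu(A')}{M}\,g\ \le\ \sum_{i\in A}m_ix_i\ \le\ \frac{\mu(A)\mu(A')}{g^2}.
\]
So $g\le R$, and $|q_i|\le nR$ for all $i$. Therefore $m_im_j/r_{ij}\le U=I\le Mn^2R^2\le n^4$.
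\qed

%===================================
\section{The Hessian and the mutual distances}\label{sec:hess}

\subsection{An upper bound for the Hessian}

The starting point is the trace identity behind Earnshaw's theorem.

\begin{lemma}\label{lem:spec}
If $q$ has index $k$, then $\A$ has at most $9k$ eigenvalues larger than $9$.
\end{lemma}

\proof
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. By \eqref{eq:blocks} the block $\A_{ij}$ has trace $3\delta_{ij}$. Hence, for $f\in\R^n$,
\begin{equation}\label{eq:trace}
 \sum_{a=1}^3\langle\A(f\otimes e_a),f\otimes e_a\rangle=3|f|^2 .
\end{equation}
The form $\A$ is non-negative on a subspace $W$ of codimension $k$. Let $\mathcal F$ be the space of those $f$ for which all three vectors $f\otimes e_a$ lie in $W$. It has codimension at most $3k$. For $f\in\mathcal F$ each term in \eqref{eq:trace} is non-negative, hence at most $3|f|^2$.

Now let $\eta=\sum_af_a\otimes e_a$ with all $f_a\in\mathcal F$. The triangle inequality for the seminorm defined by $\A$ on $W$ gives
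\[
 \langle\A\eta,\eta\rangle^{1/2}\le\sqrt3\sum_a|f_a|\le3|\eta| .
\]
These vectors $\eta$ form a subspace of codimension at most $9k$, and the min-max principle finishes the proof.
\qed

\subsection{Configurations of index zero}

Assume that $k=0$. For a set $A$ of bodies define its tidal field by
\[
 t_A(x)=\sum_{l\in A,\ q_l\ne x}m_l\,T(x-q_l),
\]
and write $t$ for the tidal field of all bodies. Each $\A_{ii}$ is non-negative with trace $3$, so
\begin{equation}\label{eq:T1}
 0\le\A_{ii}\le3,\qquad |t(q_i)|\le\sqrt6 .
\end{equation}
By Lemma~\ref{lem:spec} we have $0\le\A\le9$. Hence the off-diagonal part of $\A$ has operator norm at most $9$. We apply it to the vector with components $\sqrt{m_l}\,e_a$ for $l\in A$ and $0$ otherwise, and we sum over $a$. This gives
\begin{equation}\label{eq:T2}
 \sum_lm_l\,|t_A(q_l)|^2\le243\,\mu(A).
\end{equation}
For $A=\{i\}$ it follows that
\begin{equation}\label{eq:T3}
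 \sum_{l\ne i}\frac{m_im_l}{r_{il}^6}\le41 .
\end{equation}

For equal masses, \eqref{eq:T3} already separates the bodies. In general we must also keep very light bodies away from heavy ones. The choice of a doubling radius in the next proof is borrowed from the Cotlar inequality of Nazarov, Treil and Volberg \cite{NTV}.

\begin{theorem}\label{thm:sep}
There is an absolute constant $\kappa_0\ge1$ such that $m_i\le\kappa_0r_{ij}^3$ for all $i\ne j$ in every normalized CC of index zero.
\end{theorem}

\proof
Let $\kappa$ be the maximum of $m_i/r_{ij}^3$, attained at the pair $(i,j)$. After rescaling we may assume that $r_{ij}=1$ and $m_i=\kappa$. We show that for large $\kappa$ nothing can cancel the tidal field of body $i$ near $q_j$.

Fix $L\ge4$, to be chosen later. The constants below do not depend on $L$. Let $A$ be the set of bodies $l\ne i$ with $r_{il}\le L$, and let $Z$ be the set of bodies with $r_{il}>L$. By \eqref{eq:T3},
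\begin{equation}\label{eq:near}
 \mu(A)\le CL^6/\kappa,\qquad |t_A(q_i)|\le CL^3/\kappa .
\end{equation}

\emph{The far bodies.} By the maximality of $\kappa$, the ball about $q_l$ of radius $\frac12(m_l/\kappa)^{1/3}$ reaches at most halfway to any other body. So these balls have disjoint interiors, and $m_l$ is $6\kappa/\pi$ times the volume of its ball. Comparing a sum with an integral, we get
\[
 \sum_{l\in Z}\frac{m_l}{r_{il}^4}\le C\kappa\int_{|z|>L/2}\frac{dz}{|z|^4}\le\frac{C\kappa}L .
\]
This bounds the derivative of $t_Z$ on the ball $|x-q_i|\le2$. The value $t_Z(q_i)=t(q_i)-t_A(q_i)$ is bounded by \eqref{eq:T1} and \eqref{eq:near}. Hence
\begin{equation}\label{eq:far}
 |t_Z(x)|\le C\,(1+L^3/\kappa+\kappa/L)\qquad\text{for }|x-q_i|\le2 .
\end{equation}

\emph{The near bodies.} For $s\le1/2$ let $A_s\subset A$ be the set of bodies within distance $s$ of $q_j$. Let $s$ be the largest of the numbers $1/4,1/8,\dots$ for which $\mu(A_{2s})\le16\mu(A_s)$. It exists, because $A_{2s}=\{j\}$ for small $s$. By this choice,
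\[
 \mu(A_u)\le(2u)^4\mu(A)\qquad\text{for dyadic }u\text{ with }2s\le u\le1/2 .
\]
By \eqref{eq:T2} applied to $A_{2s}$, some body $l\in A_s$ satisfies
\[
 |t_{A_{2s}}(q_l)|^2\le243\cdot16 .
\]
For dyadic $u$ with $2s\le u\le 1/4$, the bodies of $A_{2u}\setminus A_u$ are at distance at least $u/2$ from $q_l$. They contribute at most $Cu\,\mu(A)$ to $|t_A(q_l)|$. The bodies of $A\setminus A_{1/2}$ are at distance at least $1/4$ and contribute at most $C\mu(A)$. Summing, we find
\begin{equation}\label{eq:mid}
 |t_A(q_l)|\le C\,(1+L^6/\kappa).
\end{equation}

\emph{Conclusion.} We have $t(q_l)=m_iT_{li}+t_A(q_l)+t_Z(q_l)$. Since $r_{il}\le5/4$, the first term has norm at least $\kappa$. So \eqref{eq:T1}, \eqref{eq:far} and \eqref{eq:mid} give
\[
 \kappa\le C\,(1+L^6/\kappa+\kappa/L).
\]
Taking $L=\max(4,2C)$, we obtain an absolute bound for $\kappa$.
\qed

\subsection{Configurations of arbitrary index}

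In this subsection the constants depend on $\Lambda$.

\begin{theorem}\label{thm:remove}
Under the assumptions of Theorem~\ref{thm:index} there is a set $G$, containing all but at most $CN$ bodies, such that $r_{ij}\ge c$ for distinct $i,j\in G$ and
\begin{equation}\label{eq:approx}
 \Bigl|q_i-\sum_{j\in G\setminus\{i\}}m_j\frac{q_i-q_j}{r_{ij}^3}\Bigr|\le CN^{1/3}\qquad\text{for }i\in G .
\end{equation}
\end{theorem}

\proof
Define $u_0$ by $6\Lambda^{-2}(2u_0)^{-6}=486$.

\emph{Close pairs at one scale.} Let $u\le u_0$. Suppose that $a_1,b_1,\dots,a_p,b_p$ are distinct bodies, mutually at distance at least $u$, and that $r_{a_jb_j}<2u$ for each $j$. We claim that $p\le Ck$.

Let $\mathcal T$ be the $3p\times3p$ submatrix of $\A$ with block rows $a_j$ and block columns $b_l$. We first show that its operator norm is at most $24u^{-3}$. The balls of radius $u/2$ about the $2p$ bodies have disjoint interiors and volume $v=\pi u^3/6$. Given $\xi_j,\eta_l\in\R^3$, let $P$ be the vector field equal to $\xi_j/v$ on the ball about $q_{a_j}$ and zero elsewhere. Define $P'$ in the same way from $\eta_l$ and $q_{b_l}$. Since $T$ is harmonic, the mean value property gives
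\[
 \sum_{j,l}\xi_j\cdot T_{a_jb_l}\eta_l=\int P\cdot\bigl(D^2|x|^{-1}*P'\bigr)\,dx .
\]
The Fourier multiplier of $D^2|x|^{-1}$ has operator norm $4\pi$. So the right side is at most $4\pi|\xi||\eta|/v=24u^{-3}|\xi||\eta|$ in absolute value. As $m_i\le1$, the norm bound follows.

By Lemma~\ref{lem:spec}, at most $10k$ singular values of $\A$ exceed $9$. The same holds for its submatrix $\mathcal T$. We estimate the sum of the squares of the singular values of $\mathcal T$ from below by the blocks $(a_j,b_j)$, and obtain
\[
 6p\,\Lambda^{-2}(2u)^{-6}\le10k\,(24u^{-3})^2+3p\cdot81 .
\]
By the choice of $u_0$, the last term is at most half of the left side. The claim follows.

\emph{All scales.} Remove a closest pair of bodies, then a closest pair among those that remain, and so on, as long as the distance in the pair is less than $2u_0$. These distances do not decrease. So the pairs removed with distance in $[u,2u)$ satisfy the assumptions of the claim. By Lemma~\ref{lem:crude} only $C\log n$ dyadic scales $u$ occur. Hence the set $S_1$ of removed bodies has at most $CN$ elements, and the remaining bodies are $2u_0$-separated. If $k=0$, nothing was removed and we are done.

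\emph{The force of the removed bodies.} We use the following packing bound. If $S$ is a $2u_0$-separated set of bodies, all at distance at least $2u_0$ from a point $x$, then
\begin{equation}\label{eq:pack}
 \sum_{l\in S}|x-q_l|^{-2}\le C|S|^{1/3}.
\end{equation}
Let $S_2$ be the set of remaining bodies closer than $2u_0$ to a body of $S_1$. Then $|S_2|\le C|S_1|$. Let $S_3$ be the set of those other remaining bodies $l$ for which $\sum_{b\in S_1}r_{lb}^{-2}>N^{1/3}$. Summing over $l\in S_3$ and using \eqref{eq:pack}, we get
\[
 N^{1/3}|S_3|\le C|S_1|\,|S_3|^{1/3},
\]
so $|S_3|\le CN$.

Let $G$ be the complement of $S_1\cup S_2\cup S_3$. At a body of $G$, the field of $S_1$ is at most $N^{1/3}$ by construction. The field of $S_2\cup S_3$ is at most $CN^{1/3}$ by \eqref{eq:pack}. Now \eqref{eq:cc} gives \eqref{eq:approx}.
\qed

%===================================
\section{Rigidity of the uniform ball}\label{sec:ball}

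In this section $\nu$ is a compactly supported measure on $\R^3$ with total mass $R^3$ and density at most $D$. The constants depend on $D$ only. Put
\[
 \Phi=\nu*|x|^{-1},\qquad E=-\nabla\Phi,\qquad \omega(d)=d\log(3+R/d).
\]
The function $\omega$ is increasing, and $\omega(Cd)\le C\omega(d)$ for $C\ge1$. Splitting the integral for $E$ into a near and a far part gives the standard estimates
\begin{equation}\label{eq:loglip}
 |E(x)|\le CR,\qquad |E(x)-E(y)|\le C\,\omega(|x-y|).
\end{equation}
The field $E_0$ of $\nu_0$ equals $x$ in $B_R$ and $R^3x/|x|^3$ outside. By the Gauss theorem, for a ball $B$ of radius $L$,
\begin{equation}\label{eq:gauss}
 |\nu(B)-\nu_0(B)|\le L^2\sup_{\partial B}|E-E_0| .
\end{equation}

The continuum form of \eqref{eq:cc} is $E(x)=x$ on the support of $\nu$. It is known that this equation characterizes the ball; compare \cite{DF,BLL}. We need a stable version which assumes nothing about the support.

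\begin{theorem}\label{thm:ball}
Let $\delta>0$, and assume that $|x-E(x)|\le\delta$ on the support $S$ of $\nu$. Then
\[
 S\subset B_{R+C\omega(\delta)},\qquad \sup_{\R^3}|E-E_0|\le C\omega(\delta),
\]
and
\[
 \int_{|x|>R+C\omega(\delta)}|E-E_0|^2\,dx\le C\delta^2R^3 .
\]
\end{theorem}

\proof
If $\delta\ge R$, all three claims follow from $|E(x)|\le CR$ and the decay $|E(x)|\le CR^3/|x|^2$ far from $S$. So let $\delta<R$, and write $\omega=\omega(\delta)$. Let $\rho=\max_{x\in S}|x|$. The density bound gives $\rho\ge cR$, and \eqref{eq:loglip} gives $\rho\le CR$.

\emph{The tangential field.} Let $X_a$, $a=1,2,3$, be the components of the operator $x\times\nabla$. They commute with the Laplacian. Hence $x\times E=-(X_a\Phi)_a$ is harmonic outside $S$. It is continuous on $\R^3$ and tends to zero at infinity. On $S$ we have $|x\times E|=|x\times(E-x)|\le\rho\delta$. By the maximum principle,
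\begin{equation}\label{eq:rot}
 |x\times E|\le\rho\delta\qquad\text{on }\R^3 .
\end{equation}

\emph{The exterior field.} For $|x|\ge\rho$ put $h=\Phi-R^3/|x|$. This function is harmonic for $|x|>\rho$, and it has mean zero on every sphere $|x|=r\ge\rho$. By \eqref{eq:rot} we have $|X_ah|\le\rho\delta$, the tangential gradient of $h$ is at most $\delta$, and $|h|\le\pi\rho\delta$. The maximum principle improves the last bound to $|h|\le\pi\rho^2\delta/|x|$. The interior gradient estimate for harmonic functions then gives
\begin{equation}\label{eq:ext1}
 |\nabla h|\le C\delta\rho^2/|x|^2\qquad\text{for }|x|\ge2\rho .
\end{equation}
Now let $r=|x|=\rho+s$ with $0<s\le\rho$. The gradient estimate for the harmonic functions $X_ah$ gives $|X_a^2h|\le C\rho^2\delta/s$. In polar coordinates the Laplace equation reads
\[
 \partial_r(r^2\partial_rh)=-\sum_aX_a^2h .
\]
Integrating inwards from $r=2\rho$ and using \eqref{eq:ext1}, we obtain
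\begin{equation}\label{eq:ext2}
 |\nabla h|\le C\delta\log(2\rho/s)\qquad\text{for }|x|=\rho+s,\quad 0<s\le\rho .
\end{equation}
From \eqref{eq:ext1} and \eqref{eq:ext2},
\begin{equation}\label{eq:ext3}
 \int_{|x|>\rho}|\nabla h|^2\,dx\le C\delta^2R^3 .
\end{equation}

\emph{The radius.} Put $\rho'=\rho+c\delta$, with $c\le1$ so small that $c\delta\le\rho$. By \eqref{eq:ext1} and \eqref{eq:ext2},
\begin{equation}\label{eq:ext4}
 \bigl|E(x)-R^3x/|x|^3\bigr|\le C\omega\qquad\text{for }|x|\ge\rho' .
\end{equation}
Take $x_0\in S$ with $|x_0|=\rho$, and put $x=x_0\rho'/\rho$. The hypothesis at $x_0$ and \eqref{eq:loglip} give $|x-E(x)|\le C\omega$. Comparing with \eqref{eq:ext4}, we find
\[
 |\rho'-R|\le\bigl|\rho'-R^3/\rho'^2\bigr|\le C\omega .
\]
This proves the first claim. Together with \eqref{eq:ext3} it also proves the third.

\emph{The interior field.} By the last inequality and \eqref{eq:ext4}, we have $|x-E|\le C\omega$ on the whole sphere $|x|=\rho'$. The same bound holds on $S$, and $x-E$ is harmonic in $B_{\rho'}\setminus S$. Hence it holds in all of $B_{\rho'}$. There we also have $|x-E_0|\le3(|x|-R)_+\le C\omega$.

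Outside $B_{\rho'}$, the field $E_0$ differs from $R^3x/|x|^3$ only where $\rho'\le|x|\le R$, and there by at most $C\omega$. So \eqref{eq:ext4} completes the proof of the second claim.
\qed

%===================================
\section{Proofs of the main results}\label{sec:proofs}

We pass from point masses to a density by spreading each mass over a ball, following Onsager; see \cite{LN,RS}. By Newton's theorem this does not change the field of that mass outside its ball. Suppose that the radii are at most $1$ and that the resulting measure $\nu$ has bounded density. Then the masses which the point distribution and $\nu$ assign to a ball of radius $L\ge1$ differ by at most $CL^2$. We use this together with \eqref{eq:gauss}.

\subsection{Proof of Theorem~\ref{thm:min}}

Assertion 1 follows from Theorem~\ref{thm:sep}.

\emph{The continuum equation.} Let $D_i$ be the closed ball about $q_i$ of radius $\varrho_i=\frac12(m_i/\kappa_0)^{1/3}$. Then $\varrho_i\le r_{ij}/2$ for all $j\ne i$, so these balls have disjoint interiors. Let $\nu$ be obtained by spreading $m_i$ uniformly over $D_i$. It has the constant density $6\kappa_0/\pi$ on its support $S=\bigcup D_i$.

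On $D_i$ consider
\[
 F_i(x)=x-\sum_{j\ne i}m_j\frac{x-q_j}{|x-q_j|^3}.
\]
We have $F_i(q_i)=0$ by \eqref{eq:cc}. The derivative at $q_i$ is $\A_{ii}$, which is bounded by \eqref{eq:T1}. The second derivatives on $D_i$ are at most
\[
 C\sum_{j\ne i}\frac{m_j}{r_{ij}^4}\le C\int_{|z-q_i|\ge\varrho_i}\frac{d\nu(z)}{|z-q_i|^4}\le\frac C{\varrho_i}.
\]
Hence $|F_i|\le C\varrho_i$ on $D_i$. The field of $D_i$ itself is at most $m_i/\varrho_i^2\le C\varrho_i$. Therefore
\[
 |x-E(x)|\le\delta_0\qquad\text{on }S,
\]
with an absolute constant $\delta_0$. Theorem~\ref{thm:ball} now gives assertion 2 and
\begin{equation}\label{eq:global}
 |E-E_0|\le C\ell\qquad\text{on }\R^3 .
\end{equation}
With \eqref{eq:gauss}, this proves the first part of assertion 3.

\emph{Removing the logarithm in the bulk.} The function $f=(|x-E|-\delta_0)_+$ is continuous and non-negative. It vanishes on $S$ and is subharmonic outside $S$. So it is subharmonic on $\R^3$. By \eqref{eq:global} we have $f\le C\ell$ on $B_R$.

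Let $L=C_1\ell$ with a large absolute constant $C_1$. By \eqref{eq:gauss} and \eqref{eq:global}, every ball of radius $L$ inside $B_R$ has $\nu$-mass at least $L^3/2$. So $S$ occupies at least the fraction $\theta=1/(16\kappa_0)$ of its volume. The mean value inequality gives
\[
 \sup_{B_{r-L}}f\le(1-\theta)\sup_{B_r}f\qquad\text{for }L<r\le R .
\]
After $C\ell$ such steps we reach $f\le1$. Thus
\begin{equation}\label{eq:bulk}
 |E-E_0|\le C\qquad\text{for }|x|\le R-C\ell^2 .
\end{equation}
With \eqref{eq:gauss}, this proves the rest of assertion 3.

\emph{The energy.} Let
\[
 \mathcal E(\nu)=\frac12\iint\frac{d\nu(x)\,d\nu(y)}{|x-y|}+\frac12\int|x|^2d\nu ,
\]
so that $\mathcal E(\nu_0)=\frac9{10}M^{5/3}$. Let $\Phi_0$ be the potential of $\nu_0$, and put $\zeta=\Phi_0+\frac12|x|^2-\frac32R^2$. This function vanishes on $B_R$, and $0\le\zeta\le\frac32(|x|-R)^2$ outside. Expanding the quadratic functional $\mathcal E$ at $\nu_0$ gives
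\begin{equation}\label{eq:split}
 \mathcal E(\nu)-\mathcal E(\nu_0)=\int\zeta\,d\nu+\frac1{8\pi}\int|E-E_0|^2dx .
\end{equation}
By assertion 2 and the density bound, the first integral is at most $CR^2\ell^3$. We split the second integral into three regions.
\begin{itemize}
\item The region $|x|\le R-C\ell^2$ contributes at most $CR^3$, by \eqref{eq:bulk}.
\item The region $R-C\ell^2\le|x|\le R+C\ell$ contributes at most $CR^2\ell^4$, by \eqref{eq:global}.
\item The region $|x|\ge R+C\ell$ contributes at most $CR^3$, by Theorem~\ref{thm:ball}.
\end{itemize}
Since $R\ge1$, we have $\ell^4\le CR$, and so $\mathcal E(\nu)\le\frac9{10}M^{5/3}+CM$. The balls $D_i$ do not overlap, so
\[
 \mathcal E(\nu)-H(q)=\sum_i\Bigl(\frac{3m_i^2}{5\varrho_i}+\frac3{10}m_i\varrho_i^2\Bigr),
\]
and this lies between $0$ and $C\sum m_i^{5/3}\le CM$.

For an arbitrary configuration the balls may overlap, but spreading the masses can only decrease their mutual potentials. Since the right side of \eqref{eq:split} is non-negative, every configuration satisfies $H\ge\frac9{10}M^{5/3}-CM$. This proves assertion 4.
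\qed

\subsection{Proof of Theorem~\ref{thm:index}}

Let $G$ be given by Theorem~\ref{thm:remove}. If $G$ contains fewer than half of the bodies, then $n\le CN$ and the assertions are trivial. Otherwise, spread the masses of $G$ over disjoint balls of a fixed radius $c\le1$. We obtain a measure $\nu$ of bounded density and total mass $R'^3$, where $0\le M-R'^3\le CN$.

At the center of its own ball a body exerts no field. So \eqref{eq:approx} gives $|q_i-E(q_i)|\le CN^{1/3}$ for $i\in G$. By \eqref{eq:loglip},
\[
 |x-E(x)|\le C(N^{1/3}+\log n)=C\delta
\]
on the support of $\nu$. We apply Theorem~\ref{thm:ball} with $R'$ in place of $R$. It shows that the bodies of $G$ lie in $B_{R+C\omega}$. By \eqref{eq:gauss}, it also shows that on a ball of radius $L\ge1$ the mass of $G$ differs by at most $CL^2\omega$ from that of the uniform measure on $B_{R'}$. Restoring the omitted bodies and replacing $R'$ by $R$ changes the two masses by at most $CN$.
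\qed

\subsection{Proofs of the corollaries}

In Corollary~\ref{cor:limit} we have $N/M\to0$ and $\delta/R\to0$, hence $\omega/R\to0$. By Theorem~\ref{thm:index}, the rescaled measures converge on every ball to the uniform probability measure on the unit ball. This implies weak convergence.

For Corollary~\ref{cor:sym}, let $n$ be large. By assertion 3 of Theorem~\ref{thm:min}, there is a body within distance $C$ of each of the three points $10Ce_a$. Their position vectors span $\R^3$. So the symmetry group acts faithfully on the set of bodies in $B_{11C}$. By assertion 1, this set has a bounded number of elements. For the finitely many remaining values of $n$, the group has order at most $2\,n!$.
\qed

%===================================
\section{The question of finiteness}\label{sec:open}

Our results determine the shape of the CCs of small index, but not their number. They do not show that these CCs are isolated, and they do not decide whether the reflection symmetry found in \cite{MZ} for $n\le6$ persists among local minima for large $n$. We also do not know whether the logarithms are necessary. In particular, it is natural to expect that Corollary~\ref{cor:limit} holds for index $o(n)$. That would be optimal, since the index of any CC is less than $3n$.

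\begin{thebibliography}{99}
\bibitem{AS} S. Armstrong, S. Serfaty, Local laws and rigidity for Coulomb gases at any temperature, Ann. Probab. 49 (2021).
\bibitem{BCLR} D. Balagu\'e, J. A. Carrillo, T. Laurent, G. Raoul, Dimensionality of local minimizers of the interaction energy, Arch. Ration. Mech. Anal. 209 (2013).
\bibitem{BGS} R. A. Battye, G. W. Gibbons, P. M. Sutcliffe, Central configurations in three dimensions, Proc. R. Soc. Lond. A 459 (2003).
\bibitem{BLL} A. L. Bertozzi, T. Laurent, F. L\'eger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, Math. Models Methods Appl. Sci. 22 (2012).
\bibitem{Bu} G. Buck, On clustering in central configurations, Proc. Amer. Math. Soc. 108 (1990).
\bibitem{CDM} J. A. Carrillo, M. G. Delgadino, A. Mellet, Regularity of local minimizers of the interaction energy via obstacle problems, Comm. Math. Phys. 343 (2016).
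\bibitem{DF} E. DiBenedetto, A. Friedman, Bubble growth in porous media, Indiana Univ. Math. J. 35 (1986).
\bibitem{HJ} M. Hampton, A. Jensen, Finiteness of spatial central configurations in the five-body problem, Celest. Mech. Dyn. Astron. 109 (2011).
\bibitem{Iz} M. R. Izquierdo, Filaments and voids in planar central configurations, arXiv:2110.09855.
\bibitem{LN} E. H. Lieb, H. Narnhofer, The thermodynamic limit for jellium, J. Stat. Phys. 12 (1975).
\bibitem{Li} P. W. Lindstrom, Limiting mass distributions of minimal potential central configurations, Contemp. Math. 198 (1996).
\bibitem{LL} K. Liu, Y. Liu, Finiteness of Dziobek central configurations in the Newtonian five-body problem, arXiv:2610.32751.
\bibitem{MZ} M. Moczurad, P. Zgliczy\'nski, Central configurations in the spatial $n$-body problem for $n=5,6$ with equal masses, Celest. Mech. Dyn. Astron. 132 (2020), arXiv:2006.06768.
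\bibitem{Mo} R. Moeckel, On central configurations, Math. Z. 205 (1990).
\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, Int. Math. Res. Not. (1998).
\bibitem{Pa} F. Pacella, Central configurations of the $N$-body problem via equivariant Morse theory, Arch. Ration. Mech. Anal. 97 (1987).
\bibitem{PR} M. Petrache, S. Rota Nodari, Equidistribution of jellium energy for Coulomb and Riesz interactions, Constr. Approx. 47 (2018).
\bibitem{PS} M. Petrache, S. Serfaty, Next order asymptotics and renormalized energy for Riesz interactions, J. Inst. Math. Jussieu 16 (2017).
\bibitem{RS} N. Rougerie, S. Serfaty, Higher-dimensional Coulomb gases and renormalized energy functionals, Comm. Pure Appl. Math. 69 (2016).
\bibitem{Sh} M. Shub, Appendix to Smale's paper: diagonals and relative equilibria, Lecture Notes in Math. 197, Springer, 1971.
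\end{thebibliography}

\end{document}
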